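# Counting statistics at a non-circular hard wall: a complete asymptotic expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the random normal matrix model confined by a hard wall along an arbitrary analytic Jordan curve, with no symmetry of the potential. For statistics of the particles within distance $O(1/n)$ of the wall, we expand the logarithm of the moment generating function to all orders and compute the first four coefficients. The constant term contains a non-local term of strong Szegő type, which vanishes under rotational symmetry. We also prove a formula valid uniformly for all distances between $1/n$ and $1/\sqrt n$. For the Mittag-Leffler ensemble, the error $O(n^{-3/5})$ of Ameur, Charlier, Cronvall and Lenells is replaced by an explicit multiple of $n^{-1}\log n$ plus $O(1/n)$.

## 1. Introduction and results

Let $D\subset\mathbb C$ be a bounded Jordan domain with boundary $\Gamma$. We study $n$ random points with density proportional to
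$$\prod_{i<j}|z_i-z_j|^2\prod_{j}e^{-nQ(z_j)}\omega(z_j)\qquad\text{on }D^n .$$
When the wall $\Gamma$ lies inside the unconstrained droplet, a positive fraction of the points lies within distance $O(1/n)$ of $\Gamma$.

### 1.1 Previous results

- Ameur, Charlier, Cronvall and Lenells [1, Theorem 1.3] treat a centred disk with $Q=|z|^{2\nu}$ and $\omega=|z|^{2\alpha}$. For disk counts at distance $O(1/n)$ from the wall, the logarithm of the joint moment generating function is
$$C_1n+C_2\log n+C_3+C_4n^{-1/2}+O(n^{-3/5}).$$
They also treat distance $n^{-1/2}$, and leave open the transition between the two scales. Annular walls are treated in [2].
- Noda [3] treats general smooth radial potentials with circular walls, through the constant term, with error $O(n^{-1/12}\log^3n)$. That paper also covers holes and partition functions (see also [4]), which we do not consider.
- Without symmetry, Cronvall and Wennman [5] found the leading-order local scaling limit of the correlation kernel at an analytic hard wall.

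The expansions in [1–4] rest on a product formula that requires rotation invariance. Here we remove all symmetry assumptions, obtain all orders, and describe the transition between the two scales. To my knowledge the last two results are new even in the setting of [1].

### 1.2 Assumptions and notation

Let $\Delta$ be the standard Laplacian. Let $\mu$ minimise $\iint\log|z-z'|^{-1}d\mu\, d\mu+\int Q\,d\mu$ among probability measures on $\bar D$.

**(A1)** $\Gamma$ is a real-analytic Jordan curve. $Q$ is Hölder continuous on $\bar D$ and real-analytic near $\Gamma$, with $\Delta Q>0$ on $\Gamma$. The weight $\omega\ge0$ is integrable on $D$, and smooth and positive near $\Gamma$.

**(A2)** The support of $\mu$ contains all points of $\bar D$ near $\Gamma$, and $\mu|_\Gamma\ge c\,|dz|$ for some $c>0$.

Condition (A2) holds whenever $\bar D$ lies in the interior of the droplet of a smooth strictly subharmonic potential [5, §2]. An example is $Q=|z|^2$ with any analytic $\bar D$ in the open unit disk. It also holds in the setting of [1].

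Let $d$ be continuous on $\bar D$, positive in $D$ and smooth near $\Gamma$, with $d=0$ and $\nabla d\ne0$ on $\Gamma$.

**(A3)** $f(z,t)$ is a complex Borel function on $\bar D\times[0,\infty)$ that vanishes for $t>t_0$. It is smooth in $z$, it and each of its $z$-derivatives is bounded, and $\operatorname{Re}e^f\ge c>0$.

No regularity in $t$ is assumed, so counting functions are allowed. For $n^{-1}\le w\le n^{-1/2}$ put
$$v(z)=e^{f(z,d(z)/w)}-1,\qquad E_n=\mathbb E\exp\sum_{j=1}^n f\big(z_j,d(z_j)/w\big).$$
The branch of $\log E_n$ is obtained by continuation along $\mathbb E\prod_j(1+\lambda v(z_j))$, $0\le\lambda\le1$.

**Coordinates.** Let $\psi$ map the exterior of the unit disk conformally onto the exterior of $D$, fixing $\infty$. Put $\Psi(\zeta)=\psi(e^{i\zeta})$ with $\zeta=\theta+ix$. This map extends conformally to the half-cylinder $x<2\delta$ for some $\delta>0$, and $x>0$ corresponds to $D$. We regard functions of $z$ as functions of $(\theta,x)$. Write $\langle\cdot\rangle$ for the average over $\theta$, and define $\mathcal Ne^{im\theta}=|m|e^{im\theta}$.

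By Frostman's theorem [6, §§I.1, I.5], $\check Q=2\int\log|\cdot-z'|\,d\mu(z')+\text{const}$ is continuous, with $\check Q\le Q$ on $\bar D$ and equality on $\operatorname{supp}\mu$. It is harmonic outside $\bar D$ and has analytic boundary values. Hence, after decreasing $\delta$,
$$\check Q=-2x+2\operatorname{Re}g\qquad(x\le0),$$
where $g$ is a holomorphic function of $e^{-i\zeta}$ in $|e^{-i\zeta}|<e^{2\delta}$. Since $\Delta\check Q=4\pi\mu$,
$$\mu|_\Gamma=s(\theta)\frac{d\theta}{2\pi},\qquad 2s=\partial_x(Q+2x-2\operatorname{Re}g)\big|_{x=0}.$$
So $s$ is positive and analytic. Let $S$ be a real primitive of $s$, continued to $|x|<2\delta$. Then
$$V:=Q+2x-2\operatorname{Re}g-2\operatorname{Im}S=b(\theta)x^2+b_1(\theta)x^3+O(x^4),$$
where $b=\frac12|\Psi'|^2\Delta Q$ and $b_1=\frac16\partial_x(|\Psi'|^2\Delta Q)$, evaluated at $x=0$.

Put $J=\omega|\Psi'|^2$ and $J_0=J|_{x=0}$. Take $\delta$ so small that on $0\le x\le2\delta$ we have $\check Q=Q$ and $\operatorname{Im}S\ge cx$, and $V/x^2$ and $J$ are smooth and positive. Extend $V/x^2$ and $J$ from $[0,\delta]$ to smooth positive functions on $x\ge0$ that are constant for large $x$. Extend $v$ by zero. For $k\in\mathbb R$ define
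$$W=e^{-nV}J,\qquad M_\lambda(\theta,k)=\int_0^\infty e^{-2kx}(1+\lambda v)W\,dx=M_0+\lambda\beta .$$

Finally, define $H$ and $H_1$ by
$$1+2\xi\int_0^\infty e^{-2\xi r}v(\theta,wr)\,dr=H(\theta,\xi)+wH_1(\theta,\xi)+O(w^2)\qquad(w\to0).$$
The substitution $t=d/w$ shows that the left side is smooth in $(\theta,\xi,w)$. Explicitly, with $d_1=\partial_xd|_{x=0}$ and $\xi>0$,
$$H(\theta,\xi)=2\xi\int_0^\infty e^{-2\xi r+f(\Psi(\theta),\,d_1r)}\,dr .$$
Thus $H(\theta,0)=1$, and $\operatorname{Re}H\ge c$ for $\xi\ge0$. We suppress $\theta$, and primes on $H$ denote $\partial_\xi$.

### 1.3 Results

Assume (A1)–(A3). All estimates depend on $f$ only through the bounds in (A3). By Cauchy's formula they therefore give expansions of all joint cumulants.

**Theorem 1 (hard edge).** For $w=1/n$ there is a complete asymptotic expansion
$$\log E_n\sim C_1n+C_2\log n+C_3+\frac{C_4}{\sqrt n}+\sum_{r\ge2}\frac{A_r}{n^{r/2}}+\sum_{r\ge1}B_r\frac{\log n}{n^r}.$$
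With $\eta(\theta)=\log H(\theta,s(\theta))$, the first coefficients are
$$C_1=\Big\langle\int_0^s\log H\,d\xi\Big\rangle,\qquad C_2=\tfrac14\langle bH'(0)\rangle,$$
$$\begin{aligned}C_3={}&\Big\langle\int_0^s\Big(\frac{H_1+\frac b{2\xi}H'-\frac b4H''}{H}-\frac{bH'(0)}{2\xi}\Big)d\xi+\frac{bH'(0)}2\log\frac{2\sqrt\pi\,s}{\sqrt b}\Big\rangle\\&+\frac12\Big\langle\eta\Big(1-\partial_x\log\omega+\mathcal N\log\frac\omega s\Big)\Big|_{x=0}\Big\rangle+\frac14\langle\eta\,\mathcal N\eta\rangle,\end{aligned}$$
$$C_4=\frac{\mathcal I}2\Big\langle b^{3/2}\big(H''(0)-H'(0)^2\big)-3b_1b^{-1/2}H'(0)\Big\rangle .$$
Here $\mathcal I=\int_{\mathbb R}\big\{\frac{te^{-t^2}}{\sqrt\pi\operatorname{erfc}t}-\mathbf 1_{t>0}(t^2+\frac12)\big\}dt$ is the constant of [1].

**Theorem 2 (all scales).** Put $U_\lambda(\theta)=\log M_\lambda(\theta,ns(\theta))$. Uniformly for $n^{-1}\le w\le n^{-1/2}$,
$$\log E_n=\Big\langle\int_{-\infty}^{ns}\log\frac{M_1}{M_0}\,dk-\frac{U_1-U_0}2+\frac{U_1\mathcal NU_1-U_0\mathcal NU_0}4\Big\rangle+O\Big(w\log\frac2{w\sqrt n}\Big).$$

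**Corollary 3 (the transition).** Uniformly for $w=L/n$ with $1\le L\le\sqrt n$,
$$\log E_n=\frac nL\Big\langle\int_0^{Ls}\log H\,d\xi\Big\rangle+C_2\,L\log\frac n{L^2}+O(L).$$
In particular, write $\mu|_\Gamma=\sigma|dz|$ and let $N_L$ count the points within Euclidean distance $L/n$ of $\Gamma$. Then
$$\operatorname{Var}N_L=\frac n{8\pi L}\int_\Gamma(1-e^{-4\pi L\sigma})^2|dz|+\frac L{8\pi}\log\frac n{L^2}\int_\Gamma\Delta Q\,|dz|+O(L),$$
and $N_L$ is asymptotically normal if $L=o(\sqrt n)$.

**Corollary 4 (the sharp error in [1]).** Let $Q=|z|^{2\nu}$, $\omega=|z|^{2\alpha}$ and $D=\{|z|<\rho\}$, where $\nu>0$, $\alpha>-1$ and $\mathsf r:=\rho^{2\nu}<1/\nu$. Let $\mathrm N_\ell$ count the points in $|z|<\rho(1-t_\ell/n)^{1/(2\nu)}$, where $t_1>\dots>t_m\ge0$. Put
$$p_\ell=e^{-u_1-\dots-u_{\ell-1}}(1-e^{-u_\ell}),\qquad T_i=\sum_\ell p_\ell t_\ell^i .$$
Then the remainder in the four-term expansion of $\log\mathbb E\,e^{\sum u_\ell \mathrm N_\ell}$ in [1, Theorem 1.3] equals
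$$\frac{\nu\mathsf r}4\Big[\mathsf r(T_3-3T_1T_2+2T_1^3)-2(T_2-T_1^2)\Big]\frac{\log n}n+O\Big(\frac1n\Big).$$

**Method.** We restrict weighted polynomials to $\Gamma$. Their Gram form becomes a pseudodifferential operator with Weyl symbol $M_\lambda$, and the degree constraint becomes a Hardy projection. Reduction to the boundary is in the spirit of Boutet de Monvel and Guillemin [7]. The correction of quasi-polynomials by a $\bar\partial$-estimate follows [8]. The frequencies $|k|\lesssim\sqrt n$, where the bulk meets the boundary layer, decouple from the frequencies $k\approx ns(\theta)$, where the degree constraint acts. The former give the logarithms and half-integer powers, and the latter give the Szegő term.

## 2. Reduction to the boundary

Throughout, $n$ is large, and constants are independent of $n$, $w$ and $\lambda\in[0,1]$. Write
$$M=M_\lambda,\qquad \varkappa=(n+k^2)^{1/2},\qquad y=k/\sqrt n,\qquad y_-=\max(-y,0).$$

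**Lemma 5.** We have $\operatorname{Re}M\ge cM_0$ and $c\,e^{cy_-^2}\le\varkappa M_0\le Ce^{Cy_-^2}$. Moreover,
$$|\partial_\theta^i\partial_k^jM|\le C_{ij}(1+y_-)^{C_{ij}}\varkappa^{-j}M_0,\qquad|\partial_\theta^i\partial_k^j\beta|\le C_{ij}\,\varkappa^{-j}\min(w,\varkappa^{-1})\,e^{Cy_-}.$$

*Proof.* The first claim follows from $\operatorname{Re}(1+\lambda v)\ge c$. Let $X(\theta,\cdot)$ be the inverse of $x\mapsto d(\theta,x)$. With $X$ and $X'$ evaluated at $(\theta,wt)$,
$$\beta=w\int_0^{t_0}\big(e^{f(\Psi(\theta+iX),t)}-1\big)e^{-2kX}W(\theta,X)X'\,dt.\tag{1}$$
No derivative falls on the second argument of $f$, and $|\partial_\theta^iX|\le C_iX$. Hence
$$|\partial_\theta^i\partial_k^jM|\le C_{ij}\int_0^\infty x^j(1+|k|x+nx^2)^ie^{-2kx}W\,dx .$$
The same bound holds for $\beta$ with the integral restricted to $x\le Cw$.

Now use $ce^{-Cnx^2}\le W\le Ce^{-cnx^2}$. For $k\ge\sqrt n$, substitute $x=r/k$. For $k\le\sqrt n$, substitute $x=r/\sqrt n$ and note that the range $r>C(1+y_-)$ contributes $O(n^{-(j+1)/2})$. This gives all the stated bounds. ∎

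Let $\mathcal P$ be the space of polynomials of degree less than $n$, with
$$\|p\|^2=\frac1{2\pi}\int_D|p|^2e^{-nQ}\omega\,dA.$$
For $p\in\mathcal P$ put
$$F_p(\zeta)=p(\Psi(\zeta))\,e^{-in\zeta-ng(\zeta)+inS(\zeta)}.$$
Then $|p|^2e^{-nQ}\omega\,dA=|F_p|^2W\,d\theta\,dx$ on $0\le x\le\delta$.

Let $\mathcal H$ be the Hilbert space with orthonormal basis $e_k=e^{ik\theta}$, $k\in n\langle s\rangle+\mathbb Z$. Define $\gamma:\mathcal P\to\mathcal H$ by $\gamma p=F_p|_{x=0}$, so that $F_p=\sum_k(\gamma p,e_k)e^{ik\zeta}$.

Let $\Pi_-$ be the orthogonal projection onto the closed span of $e^{inS+im\theta}$, $m\le-1$, and let $\Pi_+=1-\Pi_-$. The degree bound gives $\gamma=\Pi_-\gamma$.

**Lemma 6.**

(a) Fix $\epsilon>0$. If $k\le(\min s-\epsilon)n$, then $\|\Pi_+e_k\|\le Ce^{-c(n+|k|)}$. If $k\ge(\max s+\epsilon)n$, the same bound holds for $\|\Pi_-e_k\|$.

(b) $\|\gamma\|\le C\sqrt n$.

(c) For $k\le0$, $\|\gamma^*e_k\|\le C\sqrt n\,e^{-c\min(k^2/n,|k|)}$.

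*Proof.* (a) Shift the contour in $\langle e^{i(k-m)\theta-inS}\rangle$ to height $x$. The integrand has modulus $\exp\{x(m-k+ns+O(nx^2))\}$. Take a small fixed $x<0$ when $m\ge0$, and a small fixed $x>0$ when $m<0$. Then sum over $m$.

(b) The function $e^{-inS}F_p$ has only negative frequencies, so its $L^2$ norm on horizontal lines increases with $x$. Integrate over $0<x<1/n$, where $|e^{inS}|\asymp W\asymp1$.

(c) By (b) we may assume $k\le-\sqrt n$. Parseval's identity gives
$$|(\gamma p,e_k)|^2\int_0^\delta e^{2|k|x-Cnx^2}dx\le C\|p\|^2.$$
Restrict the integral to $[x_*/2,x_*]$, where $x_*=\min(|k|/(Cn),\delta)$. ∎

For a symbol $a(\theta,k)$ with Fourier coefficients $\hat a(m,k)$ in $\theta$, define the Weyl matrix
$$\operatorname{Op}(a)_{lk}=\hat a\big(l-k,\tfrac{l+k}2\big).$$
Put $B=\operatorname{Op}(\beta)$. Lemmas 5 and 6 give, for every $A$ and every fixed $R>0$,
$$|B_{lk}|\le C_A(1+|l-k|)^{-A}e^{C(k_-+l_-)/\sqrt n},\tag{2}$$
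$$\sum_k\|\gamma^*e_k\|e^{Ck_-/\sqrt n}=O(n^2),\qquad\sum_{k<-R\sqrt{n\log n}}\|\gamma^*e_k\|e^{Ck_-/\sqrt n}=O(n^{2-cR^2}).\tag{3}$$

Let $\mathsf T$ be the compression to $\mathcal P$ of multiplication by $v$. By Andréief's identity,
$$E(\lambda):=\mathbb E\prod_j(1+\lambda v(z_j))=\det(1+\lambda\mathsf T).$$
Since $\operatorname{Re}(1+\lambda\mathsf T)\ge c$, we may define
$$\Lambda=\gamma(1+\lambda\mathsf T)^{-1}\gamma^* .$$
It satisfies $\Lambda=\Lambda\Pi_-$, $\|\Lambda\|\le Cn$ and $|\Lambda_{lk}|\le C\|\gamma^*e_l\|\|\gamma^*e_k\|$. Inserting the series for $F_p$ gives $\mathsf T=\gamma^*B\gamma$. Hence
$$\partial_\lambda\log E(\lambda)=\sum_{k,l}B_{kl}\Lambda_{lk}.\tag{4}$$
All these sums converge absolutely by (2) and (3).

## 3. Inverting the Gram matrix

Fix $R>0$ and put $K=\max s+1$. Let $\mathsf M$ be the matrix $\operatorname{Op}(M)$ with the entries outside the band $|l-k|\le n^{1/4}$ set to zero.

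**Proposition 7.** If $q\in\mathcal H$ has frequencies in $[-2R\sqrt{n\log n},Kn]$, then
$$\|\Lambda\mathsf Mq-q\|\le C\|\Pi_+q\|+O(n^{-\infty})\|q\|.$$

*Proof.* Let $\|q\|=1$, and extend $q$ to an entire function of $\zeta$.

*Step 1.* We claim that for $p\in\mathcal P$,
$$\Big\langle\int_0^\delta q\,\overline{F_p}\,(1+\lambda v)W\,dx\Big\rangle=(\mathsf Mq,\gamma p)+O(n^{-\infty})\|p\|.\tag{5}$$
There are $O(n)$ frequencies, so it suffices to take $q=e_k$. The part containing $v$ equals $\lambda\sum_lB_{lk}\overline{(\gamma p,e_l)}$. Its off-band terms contribute $O(n^{-\infty})\|p\|$ by (2) and (3).

For the remaining part, fix $A$ and put $x_n=R'\sqrt{(\log n)/n}$. If $R'$ is large, then
$$\int_{x_n}^\infty e^{-2k'x}W\,dx\le n^{-2A}\qquad\text{for all }k'\ge-3R\sqrt{n\log n}.\tag{6}$$
By Cauchy–Schwarz, the range $x>x_n$ contributes at most $n^{-A}\|p\|$. The range $x<x_n$ contributes
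$$\sum_l\int_0^{x_n}\overline{(\gamma p,e_l)}\,e^{-(k+l)x}\,\widehat W(l-k,x)\,dx.$$
Every $\theta$-derivative of $W$ is bounded uniformly in $n$ and $x$. On $x\le x_n$, both $e^{-kx}$ and $1/W$ are bounded by a fixed power of $n$. So the off-band terms contribute $O(n^{-\infty})\|p\|$, by Cauchy–Schwarz and Parseval. In the other terms, (6) and Lemma 6(b) let us extend the integral to $\infty$ at total cost $O(n^{1-2A})\|p\|$. Since $A$ is arbitrary, (5) follows.

*Step 2.* We approximate $\Pi_-q$ by a polynomial. Put $q_\pm=\Pi_\pm q$. The function $e^{-inS}q_+$ has nonnegative frequencies, so
$$\|q_+(\cdot+ix)\|\le e^{-cnx}\|q_+\|\qquad(0\le x\le\delta).\tag{7}$$
Together with the frequency bound on $q$, this gives $\langle|q_-|^2W\rangle\le e^{-cn}$ for $\delta/2\le x\le\delta$.

Define $P$ by $P\circ\Psi=e^{in\zeta+ng-inS}q_-$. It is holomorphic on $\Psi(\{x<2\delta\})$ and is $O(z^{n-1})$ at infinity. Let $\chi_0$ be a fixed smooth cutoff, equal to $1$ on $\Psi(\{x\le\delta/2\})$ and supported in $\Psi(\{x<3\delta/4\})$.

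Hörmander's theorem [9, Theorem 4.4.2] states that for $\phi$ subharmonic on $\mathbb C$, the equation $\bar\partial u=G$ has a solution with
$$\int|u|^2e^{-\phi}(1+|z|^2)^{-2}dA\le\int|G|^2e^{-\phi}dA .$$
Apply it with $\phi=(n-1)\check Q$ and $G=P\bar\partial\chi_0$. The right side is $O(e^{-cn})$. The entire function $p_0=\chi_0P-u$ is square integrable against $(1+|z|^2)^{-n-1}$, so $p_0\in\mathcal P$.

The function equal to $Q$ on $\bar D$ and to $\check Q$ outside is locally Hölder and dominates $\check Q$. Also, $u$ is holomorphic off $\operatorname{supp}\bar\partial\chi_0$. The mean value inequality on disks of radius $n^{-C}$ therefore gives
$$|u|^2e^{-nQ}=O(e^{-cn})\qquad\text{on }\bar D\setminus\Psi(\{\delta/4<x<\delta\}).$$
On the omitted set $\omega$ is bounded. It follows that $\int_D|u|^2e^{-nQ}\omega\,dA=O(e^{-cn})$ and $\gamma p_0=q_-+O(e^{-cn})$.

*Step 3.* By (5), (7) and Step 2,
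$$\|(1+\lambda\mathsf T)p_0-\gamma^*\mathsf Mq\|\le Cn^{-1/2}\|q_+\|+O(n^{-\infty}).$$
Apply $\gamma(1+\lambda\mathsf T)^{-1}$, which has norm $O(\sqrt n)$. ∎

We next construct an approximate inverse of $\mathsf M$. With $\kappa=(l+k)/2$, the product rule for Weyl matrices is
$$(\operatorname{Op}(a)\operatorname{Op}(\tilde a))_{lk}=\sum_{m+m'=l-k}\hat a\big(m,\kappa+\tfrac{m'}2\big)\,\hat{\tilde a}\big(m',\kappa-\tfrac m2\big).\tag{8}$$
Its Taylor term of order $r$ at $\kappa$ is the Weyl matrix of
$$\{a,\tilde a\}_r=\frac{(\partial_k\partial_{\theta'}-\partial_\theta\partial_{k'})^r}{r!\,(2i)^r}\,a(\theta,k)\tilde a(\theta',k')\Big|_{\theta'=\theta,\ k'=k}.$$
Define
$$\ell_0=\frac1M,\qquad\ell_r=-\frac1M\sum_{j=1}^r\{M,\ell_{r-j}\}_j,\qquad\ell=\sum_{r<r_0}\ell_r .$$
Then $\ell_1=0$. By induction, $M\ell_r$ is a polynomial in the quotients $\partial_\theta^i\partial_k^jM/M$, and each monomial contains exactly $r$ derivatives in each variable. Lemma 5 gives
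$$|\partial_\theta^i\partial_k^j\ell_r|\le C_{ijr}\,\varkappa^{1-r-j}e^{-cy_-^2}.\tag{9}$$

We call an error *negligible*, and write $\approx$, if it is $O(n^{-N})$ for any prescribed $N$ once $R$, and then $r_0$, are large enough. Put $s_0=\frac18\min s$.

**Lemma 8.** $\Lambda e_k\approx\operatorname{Op}(\ell)e_k$, uniformly for $-R\sqrt{n\log n}\le k\le6s_0n$.

*Proof.* Let $q$ be $\operatorname{Op}(\ell)e_k$ truncated to frequencies within $n^{1/4}$ of $k$. Then $q\approx\operatorname{Op}(\ell)e_k$ by (9), and $\Pi_+q\approx0$ by Lemma 6(a).

The coefficients of $\mathsf Mq$ are given by (8), restricted to $|m|,|m'|\le n^{1/4}$. In the relevant range,
$$\partial_\theta^i\partial_k^jM=O(n^{C_R-j/2}),\qquad\partial_\theta^i\partial_k^j\ell_r=O(n^{1-(r+j)/2}),$$
with $C_R$ independent of $i,j,r$. Expand the term containing $\ell_r$ with a Taylor remainder of order $r_0-r$. The powers of $m,m'$ are absorbed by the decay of the Fourier coefficients. Removing the restriction on $m,m'$ from the Taylor terms costs $O(n^{-\infty})$.

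The recursion for $\ell_r$ now gives $\|\mathsf Mq-e_k\|=O(n^{C_R+2-r_0/2})$. Apply Proposition 7. ∎

## 4. A one-sided Szegő theorem

Call a family of symbols $a(\theta,\xi)$ *regular* if $a-1$ is supported in a fixed compact set, each derivative of $a$ is uniformly bounded, and $\operatorname{Re}a\ge c$. Write $\operatorname{Op}_n(a)=\operatorname{Op}(a(\theta,k/n))$.

By Schur's test these operators are uniformly bounded, and the Taylor expansion of (8) holds in operator norm, in powers of $1/n$. Writing $\operatorname{Re}a-c/2$ as a square gives $\operatorname{Re}\operatorname{Op}_n(a)\ge c/4$ for large $n$. Logarithms of determinants are taken continuously on the convex set of operators with positive real part.

The next lemma is a variant of the strong Szegő theorem for Kac–Murdock–Szegő matrices, due to Kac, Mejlbo–Schmidt and Ehrhardt–Shao; see the survey [10]. We prove the version we need.

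**Lemma 9.** Let $a$ be regular, and put $U(\theta)=\log a(\theta,s(\theta))$. With the determinant taken on the range of $\Pi_-$,
$$\log\det(\Pi_-\operatorname{Op}_n(a)\Pi_-)=n\Big\langle\int_{-\infty}^s\log a\,d\xi\Big\rangle-\tfrac12\langle U\rangle+\tfrac14\langle U\mathcal NU\rangle+O(1/n).$$
If $a$ depends smoothly on $h=1/n$, there is a complete expansion in integer powers of $h$.

*Proof.* We first remove $S$. The operator $\operatorname{Op}_n(a)-1$ acts on quasi-periodic functions on $\mathbb R$ by the kernel
$$n\,\check a\big(\tfrac{\theta+\theta'}2,n(\theta-\theta')\big),\qquad\check a(\theta,t)=\frac1{2\pi}\int(a-1)e^{it\xi}d\xi .$$
Hence $e^{-inS}\operatorname{Op}_n(a)e^{inS}=\operatorname{Op}_n(a^\sharp)$ on periodic functions, where
$$a^\sharp=1+\int\check a(\theta,t)\exp\Big(-it\xi-it\int_{-1/2}^{1/2}s(\theta+htr)\,dr\Big)dt=a(\theta,\xi+s(\theta))+O(h^2).$$
The function $a^\sharp-1$ is smooth in $h$ with values in Schwartz functions of $\xi$. Its Taylor coefficients are supported in a fixed compact set. Replacing $a^\sharp$ by a long Taylor polynomial changes the operator by $O(h^N)$ in trace norm, as one sees by summing the matrix entries. So it suffices to prove the lemma with $S=s=0$.

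In that case, let $A(\xi,h)$ be the matrix $\hat a(l-k,\xi+h\frac{l+k}2)$ with indices $l,k\le0$. It differs from the identity in finitely many entries, and its inverse is uniformly bounded. By Cramer's rule and telescoping,
$$\log\det(\Pi_-\operatorname{Op}_n(a)\Pi_-)=-\sum_{m\le-1}\log\big(A(mh,h)^{-1}\big)_{00}.\tag{10}$$
Only $O(1/h)$ terms are nonzero.

On rapidly decreasing sequences, Taylor's formula gives $A\sim\sum h^rA^{(r)}(\xi)$, and each $A^{(r)}$ preserves these sequences. Let $\mathsf P$ be the projection onto frequencies $\le0$, and put $\mathsf D=-i\partial_\theta$ and $a'=\partial_\xi a$. Then
$$A^{(0)}=\mathsf Pa,\qquad A^{(1)}=\tfrac12\mathsf P(\mathsf Da'+a'\mathsf D).$$
Split $u=\log a=u_-+u_0+u_+$ into negative, zero and positive frequencies. The Wiener–Hopf inverse
$$(A^{(0)})^{-1}=e^{-u_0-u_-}\,\mathsf P\,e^{-u_+}$$
also preserves rapidly decreasing sequences. We can therefore solve $A\phi=1$ recursively to any order in $h$. Since $A^{-1}$ is bounded, $(A^{-1})_{00}$ has a complete expansion with coefficients smooth in $\xi$. It begins
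$$\begin{aligned}(A^{-1})_{00}&=e^{-u_0}-he^{-2u_0}\langle e^{-u_+}A^{(1)}e^{-u_-}\rangle+O(h^2)\\&=e^{-u_0}\Big(1-\frac h2\big\langle\partial_\xi u\cdot\mathsf D(u_+-u_-)\big\rangle\Big)+O(h^2).\end{aligned}$$
Since $\mathsf D(u_+-u_-)=\mathcal Nu$, we get
$$-\log(A^{-1})_{00}=u_0+\frac h4\partial_\xi\langle u\mathcal Nu\rangle+O(h^2).$$
The Euler–Maclaurin formula applied to (10) proves both assertions. ∎

## 5. Proof of Theorem 2

Choose $\varphi\in C_c^\infty(0,\infty)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[s_0,K+2]$. Choose a smooth $\chi$ equal to $1$ on $(-\infty,4s_0]$ and to $0$ on $[5s_0,\infty)$. In symbols, both are evaluated at $k/n$. Put
$$\tilde M=\varphi M+(1-\varphi)/n,\qquad\tilde{\mathsf M}=\operatorname{Op}(\tilde M).$$
By Lemma 5, $n\tilde M(\theta,n\xi)$ is regular. Define $\tilde\ell_r$ and $\tilde\ell$ from $\tilde M$ as in §3, so that $\tilde{\mathsf M}^{-1}\approx\operatorname{Op}(\tilde\ell)$ in norm. Set
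$$\tilde\Lambda=(\Pi_-\tilde{\mathsf M}\Pi_-)^{-1}\Pi_-,\qquad\tilde E(\lambda)=\det(\Pi_-\,n\tilde{\mathsf M}\,\Pi_-).$$
Then $\|\tilde\Lambda\|\le Cn$ and
$$\partial_\lambda\log\tilde E(\lambda)=\sum_{k,l}\operatorname{Op}(\varphi\beta)_{kl}\tilde\Lambda_{lk}.\tag{11}$$

*Low frequencies.* We have the identities
$$\tilde\Lambda-\tilde{\mathsf M}^{-1}=(\tilde\Lambda\tilde{\mathsf M}-1)\Pi_+\tilde{\mathsf M}^{-1}=\tilde{\mathsf M}^{-1}\Pi_+(\tilde{\mathsf M}\tilde\Lambda-1).$$
Let $\mathsf P_0$ project onto the frequencies $k\le6s_0n$. Lemma 6(a) and the off-diagonal decay of $\operatorname{Op}(\tilde\ell)$ give $\Pi_+\tilde{\mathsf M}^{-1}\mathsf P_0\approx0$ and $\mathsf P_0\tilde{\mathsf M}^{-1}\Pi_+\approx0$. Therefore
$$\tilde\Lambda\mathsf P_0\approx\operatorname{Op}(\tilde\ell)\mathsf P_0,\qquad\mathsf P_0\tilde\Lambda\approx\mathsf P_0\operatorname{Op}(\tilde\ell).\tag{12}$$

*High frequencies.* Let $k\ge3s_0n$, and let $q$ be the part of $\tilde\Lambda e_k$ with frequencies in $[2s_0n,Kn]$. The lower frequencies of $\tilde\Lambda e_k$ are negligible by (12), and the higher ones by Lemma 6(a). So $q\approx\tilde\Lambda e_k$ and $\Pi_+q\approx0$.

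Since $\tilde M=M$ near the frequencies of $q$, we have $\mathsf Mq\approx\tilde{\mathsf M}\tilde\Lambda e_k$. Using $\Pi_-\tilde{\mathsf M}\tilde\Lambda=\Pi_-$, $\Lambda=\Lambda\Pi_-$ and Proposition 7, we obtain
$$\Lambda e_k=\Lambda\tilde{\mathsf M}\tilde\Lambda e_k\approx\Lambda\mathsf Mq\approx q\approx\tilde\Lambda e_k.\tag{13}$$

*Comparison of the traces.* Subtract (11) from (4), and split the sums using $\chi(\frac{k+l}{2n})$ and its complement. Terms with $|k-l|>n^{1/4}$ are negligible by (2) and (3).

The terms containing $1-\chi$ cancel up to a negligible error. For $k\le(K+1)n$ this is (13). For larger $k$, both $\Lambda e_k$ and $\tilde\Lambda e_k$ are $O(ne^{-c(n+k)})$ by Lemma 6(a).

In the terms containing $\chi$, replace $\tilde\Lambda$ by $\operatorname{Op}(\tilde\ell)$ using (12), and $\Lambda$ by $\operatorname{Op}(\ell)$ using Lemma 8. The range $k<-R\sqrt{n\log n}$ is negligible before and after this replacement, by (2), (3) and (9).

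For fixed $m=l-k$, the midpoint $\kappa$ runs over a translate of $\mathbb Z$. The $j$-th $\kappa$-derivative of the summand has $L^1$ norm $O(n^{1-j/2}(1+|m|)^{-2})$. Poisson summation in $\kappa$ and Parseval's identity in $m$ therefore turn the sums into integrals. Integrating in $\lambda$ gives
$$\log E_n\approx\log\frac{\tilde E(1)}{\tilde E(0)}+\sum_{r<r_0}\int_0^1\!\!\int_{\mathbb R}\big\langle\chi\beta\,(\ell_r-\varphi\tilde\ell_r)\big\rangle\,dk\,d\lambda.\tag{14}$$

After the $\lambda$-integration, the term $r=0$ has integrand
$$\chi\,\big[\log(M_1/M_0)-\log(\tilde M_1/\tilde M_0)\big].$$
The bracket vanishes on $[s_0n,(K+2)n]$, so $\chi$ can be replaced by $\mathbf 1_{k<ns(\theta)}$. Adding $\log(\tilde E(1)/\tilde E(0))$ and using Lemma 9 gives the main term of Theorem 2, with error $O(1/n)$.

The term $r=1$ vanishes. For $r\ge2$, the part with $\tilde\ell_r$ is $O(1/n)$. By Lemma 5 and (9), the part with $\ell_r$ is at most
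$$C\int_{\mathbb R}\min(w\varkappa,1)\,\varkappa^{-2}\,dk=O\Big(w\log\frac2{w\sqrt n}\Big).\qquad∎$$

## 6. Proof of Theorem 1

### 6.1 Two-scale integrals

Put $\varepsilon=n^{-1/2}$, $y=\varepsilon k$, $\xi=k/n$ and $\tau=n/k^2$. Call $u(k,n)$ a *two-scale function* if:

- for $y\le2$ it is a smooth function of $(y,\varepsilon)$, $\varepsilon\in[0,1]$, and all its derivatives decay rapidly as $y\to-\infty$;
- for $y\ge1$ it equals $\mathcal A(\xi,\tau)$, with $\mathcal A$ smooth on $[0,\infty)\times[0,1]$.

Such a function has an outer expansion $u\sim\sum n^{-r}u_r(\xi)$ at fixed $\xi>0$, and an inner expansion $u\sim\sum\varepsilon^r\mathcal U_r(y)$ at fixed $y$.

Let $\operatorname{res}u_r$ be the coefficient of $\xi^{-1}$ in $u_r$ at $0$. Let $\operatorname{fp}\int$ denote the finite part: truncate the integral at the singular endpoint, expand in powers and the logarithm of the cutoff, and keep the constant term. The next lemma is a simple case of the singular asymptotics lemma of Brüning and Seeley [11].

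**Lemma 10.** For a two-scale function $u$ and $s>0$,
$$\int_{-\infty}^{ns}u\,dk\sim\sum_{r\ge0}n^{1-r}\Big(\operatorname{fp}\!\int_0^su_r\,d\xi+\frac{\log n}2\operatorname{res}u_r\Big)+\sum_{r\ge0}n^{\frac{1-r}2}\operatorname{fp}\!\int_{\mathbb R}\mathcal U_r\,dy.$$

*Proof.* On $y\le1$ use Taylor's formula in $\varepsilon$. The rest of the integral is $n\int_\varepsilon^s\mathcal A(\xi,\varepsilon^2/\xi^2)\,d\xi$. Fix $N$. Taylor's formula in both variables writes $\mathcal A$ as a linear combination of terms
$$\xi^i\tau^r,\qquad\xi^{2N}\tau^rG(\xi),\qquad\xi^i\tau^NG(\tau),\qquad\xi^{2N}\tau^NG(\xi,\tau),$$
with $i<2N$, $r<N$ and $G$ smooth. We check the formula for each type, up to $O(n^{1-N}\log n)$.

For the first type it is exact, by direct integration. For the second, extend the integral to $\xi=0$; this type has no inner terms of order below $2N$. For the third, substitute $\xi=\varepsilon y$ and extend the integral to $y=\infty$; this type has no outer terms of order below $N$. (If $i=2N-1$, the term is already within the error.) The fourth type is $O(n^{-N})$ pointwise. ∎

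### 6.2 Existence of the expansion

Let $w=1/n$. By (1), $\beta=n^{-1}\mathsf B(\theta,\xi,1/n)$, where $\mathsf B$ is smooth and its derivatives are $O(e^{C|\xi|})$. Multiply $\mathsf B$ by a $[0,1]$-valued cutoff in its last argument, equal to $1$ near $0$. This changes nothing for large $n$, and defines $M$ for all real $n>0$ with $\operatorname{Re}M\ge cM_0$.

Write $V=x^2\tilde b(\theta,x)$, and note that $1/k=\xi\tau$ and $1/n=\xi^2\tau$. Then
$$M/\varepsilon=\int_0^\infty e^{-2yr-r^2\tilde b(\theta,\varepsilon r)}J(\theta,\varepsilon r)\,dr+\lambda\varepsilon\,\mathsf B(\theta,\varepsilon y,\varepsilon^2),\tag{15}$$
$$kM=\int_0^\infty e^{-2r-\tau r^2\tilde b(\theta,\xi\tau r)}J(\theta,\xi\tau r)\,dr+\lambda\xi\,\mathsf B(\theta,\xi,\xi^2\tau).\tag{16}$$
Both right sides are smooth and have positive real part. As in Lemma 5, for $y\le2$ the modulus of (15) is at least $ce^{cy^2}$, and its logarithmic derivatives grow at most polynomially in $y$. In the two charts,
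$$\partial_k=\varepsilon\partial_y=\xi\tau(\xi\partial_\xi-2\tau\partial_\tau).$$
It follows that $\log(M_1/M_0)$ and all the $\chi\beta\ell_r$ are two-scale functions, uniformly in $\theta$ and $\lambda$. Lemma 10 expands their integrals.

By (16), $n\tilde M(\theta,n\xi)$ is smooth in $1/n$. So Lemma 9 and Taylor's formula expand the remaining terms of (14) in integer powers of $1/n$. The error in (14) can be made $O(n^{-N})$ for any $N$, and asymptotic coefficients are unique. This gives a complete expansion in the terms $n^{1-r/2}$ and $n^{1-r}\log n$, $r\ge0$.

### 6.3 The first coefficients

By Theorem 2, the terms larger than $n^{-1}\log n$ come from $u=\log(M_1/M_0)$ and from $U_0,U_1$. Put $j_1=\partial_x\log J|_{x=0}$.

*Outer terms.* We have $W(\theta,r/n)=J_0(1+n^{-1}(j_1r-br^2)+\cdots)$. Hence
$$\frac{2kM_1}{J_0}=H+\frac1n\Big[H_1-\xi\Big(\frac{j_1}2\partial_\xi+\frac b4\partial_\xi^2\Big)\frac H\xi\Big]+O(n^{-2}).$$
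The same formula holds for $M_0$, with $H=1$ and $H_1=0$. So
$$u_0=\log H,\qquad u_1=\frac{H_1+\frac b{2\xi}H'-\frac b4H''}H-\frac{j_1}2\frac{H'}H.$$
Thus $\operatorname{res}u_0=0$ and $\operatorname{res}u_1=\frac b2H'(0)$, which gives $C_1$ and $C_2$. The finite part of $\int_0^su_1$ is the $\xi$-integral in $C_3$ plus
$$\tfrac b2H'(0)\log s-\tfrac12j_1\eta.\tag{17}$$

*Inner terms.* Put $y=\sqrt b\,t$ and
$$I(t)=\int_0^\infty e^{-2tr-r^2}dr=\tfrac{\sqrt\pi}2e^{t^2}\operatorname{erfc}t,\qquad\varrho=1/I=-(\log\operatorname{erfc})'.$$
From (15),
$$\frac{J_0}{nM_0}=\varepsilon\sqrt b\,\varrho+\varepsilon^2\varrho^2\Big(\frac{j_1}2I'-\frac{b_1}{8b}I'''\Big)+\cdots,\qquad\frac{n\beta}{J_0}=\frac{H'(0)}2+\varepsilon\sqrt b\,t\,\frac{H''(0)}4+\cdots.$$
So $\mathcal U_0=0$, and there is no $\sqrt n$ term. The next two terms are
$$\mathcal U_1=\frac{\sqrt b\,H'(0)}2\varrho,\qquad\mathcal U_2=\frac{bH''(0)}4t\varrho-\frac{bH'(0)^2}8\varrho^2+\frac{H'(0)}2\varrho^2\Big(\frac{j_1}2I'-\frac{b_1}{8b}I'''\Big).$$
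Since $\int_{-\infty}^t\varrho=t^2+\log(2\sqrt\pi\,t)+o(1)$,
$$\operatorname{fp}\!\int\mathcal U_1\,dy=\tfrac b2H'(0)\log\big(2\sqrt{\pi/b}\big).\tag{18}$$

The equation $I'=2tI-1$ gives
$$\varrho^2=\varrho'+2t\varrho,\qquad\varrho^2I'=-\varrho',\qquad\varrho^2I'''=4t\varrho-4(1+t^2)\varrho'.$$
The expansion of $\varrho$ at $+\infty$ contains only odd powers of $t$. So integrating these expressions by parts produces no constant boundary terms. By definition, $\operatorname{fp}\int t\varrho\,dt=2\mathcal I$. The three expressions above therefore have finite-part integrals $4\mathcal I$, $0$ and $24\mathcal I$. With $dy=\sqrt b\,dt$, this gives $\langle\operatorname{fp}\int\mathcal U_2\,dy\rangle=C_4$.

*Szegő terms.* In $C^\infty$ we have $U_0=\log(J_0/(2ns))+O(1/n)$ and $U_1-U_0=\eta+O(1/n)$. These terms contribute
$$-\tfrac12\langle\eta\rangle+\tfrac12\langle\eta\,\mathcal N\log(J_0/s)\rangle+\tfrac14\langle\eta\,\mathcal N\eta\rangle+O(1/n).\tag{19}$$
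The function $\log|\Psi'|^2+2x$ is bounded and harmonic on $x<0$. Hence, at $x=0$,
$$j_1=\partial_x\log\omega-2+\mathcal N\log|\Psi'|^2.$$
Adding the $\xi$-integral and (17)–(19) now gives $C_3$. ∎

## 7. Proofs of the corollaries

**Proof of Corollary 3.** In Theorem 2, the terms containing $U_0,U_1$ are $O(1)$, and the range $k\le\sqrt n$ contributes $O(nw)=O(L)$. Both facts follow from Lemma 5.

For $\sqrt n\le k\le ns$, put $\xi=kw$. Taylor's formula in $M_0$ and in (1) gives
$$\frac{J_0}{2kM_0}=1+\frac{bn}{2k^2}+O\Big(\frac{n^2}{k^4}+\frac1k\Big),\qquad\frac{2k\beta}{J_0}=H(\xi)-1+O\Big(\frac w{1+\xi}+\frac{nw^2}{(1+\xi)^2}\Big).$$
Also $|H-1|\le C\min(1,\xi)$. Hence
$$\log\frac{M_1}{M_0}=\log H+\frac{bn}{2k^2}\,\frac{H-1}H$$
up to an error whose $k$-integral is $O(L)$. The first term integrates to $\frac nL\int_0^{Ls}\log H\,d\xi+O(L)$. The second integrates to
$$\frac{bL}2\int_{L/\sqrt n}^{Ls}\frac{H-1}{H\xi^2}\,d\xi=\frac{bH'(0)}4L\log\frac n{L^2}+O(L).$$
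This proves the first formula.

Now take $d=\operatorname{dist}(\cdot,\Gamma)$ and $f=u\mathbf 1_{t<1}$, with $u$ in a small complex disk. Since $s=2\pi|\Psi'|\sigma$, the formula becomes
$$\begin{aligned}\log\mathbb E\,e^{uN_L}={}&n\int_\Gamma\int_0^\sigma\log\big(e^u+(1-e^u)e^{-4\pi Lr}\big)\,dr\,|dz|\\&+\frac{e^u-1}{8\pi}\,L\log\frac n{L^2}\int_\Gamma\Delta Q\,|dz|+O(L).\end{aligned}$$
Cauchy's formula gives the stated variance, and shows that each higher cumulant is $O(n/L)$. If $L=o(\sqrt n)$, the variance is of exact order $n/L$. Asymptotic normality follows. ∎

**Proof of Corollary 4.** Take $d=1-(|z|/\rho)^{2\nu}$ and $f=-\sum u_\ell\mathbf 1_{t\le t_\ell}$. Then $\log\mathbb E\,e^{\sum u_\ell\mathrm N_\ell}=n\sum u_\ell+\log E_n$. The data are
$$s=1-\nu\mathsf r,\qquad b=2\nu^2\mathsf r,\qquad b_1=-\tfrac43\nu^3\mathsf r,\qquad\partial_x\log\omega=-2\alpha,$$
$$H=1+\sum_\ell p_\ell(e^{-t_\ell\xi/\nu}-1),\qquad H_1=-\tfrac{\nu\xi}2H''.$$
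Substituting them in Theorem 1 recovers the four coefficients of [1]. It remains to compute $B_1$.

All symbols can be taken independent of $\theta$, so $\ell_r=0$ for $r\ge1$. By (14) and Lemma 10, $B_1=\frac12\operatorname{res}u_2$.

Put $nZ=(k+1+\alpha)/\nu-1$ and $t=nd$. Since $V=\mathsf r(e^{-2\nu x}-1+2\nu x)$, near the wall the measure $e^{-2kx}W\,dx$ is proportional to
$$\exp\Big(-Zt-(\mathsf r+Z)\Big(\frac{t^2}{2n}+\frac{t^3}{3n^2}+\cdots\Big)\Big)dt .$$
The reciprocal of its mass is
$$Z+\frac{\mathsf r+Z}{nZ}-\frac{2\mathsf r(\mathsf r+Z)}{n^2Z^3}+\cdots.$$
Put $G(Z)=H(\nu Z)$ and $\mathcal L=(G-1)/Z$. The integral of $v$ against this measure is $\mathcal L-\frac{\mathsf r+Z}{2n}\mathcal L''+\cdots$, with entire coefficients. Up to a function regular at $Z=0$, the coefficient of $n^{-2}$ in $\log(M_1/M_0)$ is therefore
$$-\frac{(\mathsf r+Z)^2\mathcal L''}{2ZG}-\frac{2\mathsf r(\mathsf r+Z)\mathcal L}{Z^3G}-\frac{(\mathsf r+Z)^2\mathcal L^2}{2Z^2G^2}.$$
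Since $G^{(i)}(0)=(-1)^iT_i$ for $i\ge1$, its residue is
$$\frac{\mathsf r^2}2(T_3-3T_1T_2+2T_1^3)-\mathsf r(T_2-T_1^2).$$
Finally, $\xi=\nu Z+(\nu-1-\alpha)/n$. The shift changes $u_2$ only by derivatives, which have no residue, and the dilation multiplies the residue by $\nu$. This gives the stated value of $B_1$. ∎
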